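\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sq}{\mathbin{;}}
\newcommand{\pl}{\mathbin{\|}}
\newcommand{\res}[2]{#1{\downharpoonright}_{#2}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\BKA}{\mathrm{BKA}_{\Box}}
\newcommand{\CKA}{\mathrm{CKA}_{\Box}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Suf}{\mathrm{Suf}}
\newcommand{\wrt}{\mathsf{w}}
\newcommand{\rd}{\mathsf{r}}
\newcommand{\eps}{\varepsilon}

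\title{Iterating Pomsets with Boxes:\\ Completeness and Its Limits in Concurrent Kleene Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brunet and Pym axiomatized finite sets of pomsets with boxes, up to isomorphism and up to subsumption. We extend their theorem to terms with both the Kleene star and the parallel star, or replication. Up to isomorphism, the natural axioms are complete for all terms. Up to subsumption, they prove every valid inequation whose right-hand side replicates only boxes and atomic actions, whatever the left-hand side; deciding these inequations is \textsc{ExpSpace}-complete. Even without boxes, this goes beyond the known completeness theorem for Concurrent Kleene Algebra, which excludes replication. The restriction cannot be removed. We give a valid inequation on two letters that has no proof, answering negatively a question left open by Laurence and Struth. We also give a fixed right-hand side, with a single replication, for which validity is $\Pi^0_1$-complete and derivability is $\Sigma^0_1$-complete.
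\end{abstract}

\section{Introduction}

Concurrent Kleene Algebra (CKA)~\cite{hmsw} treats concurrent programs as terms, and their runs as pomsets~\cite{gischer}. Brunet and Pym~\cite{bp} added \emph{boxes}, which mark the parts of a run that must not be interleaved with anything else. Their completeness theorem axiomatizes two ways of comparing programs: up to isomorphism of runs, and up to \emph{subsumption}, where an implementation may add dependencies and boxes. It covers only programs with finitely many runs, and iteration is left as future work.

There are two iterations to consider: the Kleene star $e^*$, which runs copies of $e$ in sequence, and \emph{replication} $e^\dagger$, which runs them in parallel. For terms without boxes, the following is known. Up to isomorphism, Laurence and Struth~\cite{ls14,ls17} proved completeness with both iterations. Up to subsumption, completeness was proved in the absence of replication by Laurence and Struth~\cite{ls17} and by Kapp\'e, Brunet, Silva, and Zanasi~\cite{kbsz}; that fragment is \textsc{ExpSpace}-complete~\cite{bps}. The case of subsumption with replication is explicitly left open in~\cite{ls17}.

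In this paper, we allow boxes and both iterations together. Up to isomorphism, completeness holds without restriction (Theorem~\ref{thm:iso}). Up to subsumption, it depends on what is replicated. Call a term \emph{protected} if every non-empty run of each replicated subterm is a single event or is enclosed in a box. We prove the following.
\begin{itemize}
\item Every valid inequation $e\le f$ with $f$ protected is derivable, for arbitrary $e$, and validity of such inequations is \textsc{ExpSpace}-complete (Theorems~\ref{thm:main} and~\ref{thm:complexity}). In particular, this settles the case of boxes with the Kleene star.
\item The inequation
\begin{equation}\label{eq:counter}
a^\dagger\sq b^\dagger\;\le\;(a\sq b)^\dagger\pl(a^\dagger+b^\dagger)
\end{equation}
is valid but not derivable (Theorem~\ref{thm:counter}). So bi-Kleene algebra with the exchange law is incomplete.
\item No effective set of extra axioms can repair this. Validity and derivability are both undecidable for a fixed right-hand side whose only replication is $(a\pl b)^\dagger$ (Theorem~\ref{thm:undec}).
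\item A pomset term with distinct letters can be admitted as a body of replication, without losing completeness, exactly when it is a letter or a box (Corollary~\ref{cor:boundary}).
\end{itemize}

\begin{example}[Running example: a counter with many clients]\label{ex:run}
Let $u=\mathit{read}\sq\mathit{incr}\sq\mathit{write}$ be the counter update of~\cite{bp}. The term $[u]^\dagger\pl\mathit{print}^*$ specifies that any number of clients update the counter atomically while a monitor prints it. A server that handles clients in batches, printing after each batch, meets this specification:
\[([u]^\dagger\sq\mathit{print})^*\le[u]^\dagger\pl\mathit{print}^*.\]
The right-hand side is protected, so every correct implementation of it can be proved correct from the axioms. Without the box, the specification would have to count the clients that have read but not yet written. This counting is what lies behind our negative results.
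\end{example}

The proofs in~\cite{ls17,kbsz} compute a term that denotes the downward closure of $f$. No such term need exist here: the closure of $a^*$ contains boxes nested to any depth, whereas each term has bounded nesting. We keep from~\cite{kbsz} the idea of splitting a term sequentially and in parallel. We then decompose the \emph{left-hand} side along a finite algebra built from these splittings, an idea akin to Kapp\'e's use of transformation monoids for Kleene algebra~\cite{kappe}. The only completeness theorem this argument uses is Kozen's~\cite{kozen}.

On the negative side, undecidability and non-axiomatizability are known for word expressions with iterated shuffle~\cite{iwama,hirshfeld,szep}. The bare undecidability of validity with replication follows from that work. Our additions are the explicit counterexample, the fixed right-hand side, and the undecidability of derivability. For the last of these we use effective inseparability, as Kuznetsov~\cite{kuz} and Azevedo de Amorim, Zhang, and Gaboardi~\cite{azg} do for Kleene algebra with commutativity conditions.

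Section~\ref{sec:algebra} gives the model and the axioms. Section~\ref{sec:complete} proves the completeness theorems, and Section~\ref{sec:limits} studies unprotected replication. Section~\ref{sec:future} lists some remaining questions.

\section{Algebra of Pomsets with Boxes and Iteration}\label{sec:algebra}

We fix a countably infinite set $\Sigma$ of actions, also called letters.

\subsection{Pomsets with boxes}

\begin{definition}[Pomsets, subsumption~\cite{bp}]
A \emph{poset with boxes} $P$ consists of a finite set $\mathcal E_P$ of events, a partial order $\le_P$ on it, a labelling $\mathcal E_P\to\Sigma$, and a set $\mathcal B_P$ of non-empty subsets of $\mathcal E_P$, called boxes. A \emph{pomset} is an isomorphism class of these. We write $P\sqsubseteq P'$ if the events of $P$ and $P'$ can be identified, respecting labels, so that ${\le_{P'}}\subseteq{\le_P}$ and $\mathcal B_{P'}\subseteq\mathcal B_P$.
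\end{definition}

We write $1$ for the empty pomset, and $a$ for the pomset with one event, labelled $a$, and no box. The product $P\pl P'$ is the disjoint union, and $P\sq P'$ also puts every event of $P$ below every event of $P'$. For $P\neq1$, the pomset $[P]$ is $P$ with the box $\mathcal E_P$ added; we set $[1]=1$. These operations are monotone for $\sqsubseteq$. We let $\circ$ range over the two products.

A pomset $P$ is \emph{boxed} if $\mathcal E_P\in\mathcal B_P$, and then $P^-$ is $P$ with this one box removed. A product of two non-empty pomsets is never boxed. The restriction $\res PA$ to a set $A$ of events keeps the boxes contained in $A$. We write $\overline A$ for $\mathcal E_P\setminus A$.

\begin{definition}[Cuts]
A set $A\subseteq\mathcal E_P$ is \emph{nested} if every box lies inside $A$ or inside $\overline A$. A nested set is a \emph{$\sq$-cut} if it is downward closed, and a \emph{$\pl$-cut} if it is both downward and upward closed. The cuts $\emptyset$ and $\mathcal E_P$ are \emph{trivial}.
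\end{definition}

\begin{lemma}\label{lem:cuts}
\begin{enumerate}[label=(\roman*)]
\item If $U\circ V\sqsubseteq W$, then $W$ has a $\circ$-cut $A$ such that $U\sqsubseteq\res WA$ and $V\sqsubseteq\res W{\overline A}$.
\item If $[U]\sqsubseteq W$, then $U\sqsubseteq W^-$ when $W$ is boxed, and $U\sqsubseteq W$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify the events of the two sides. For (i), the set $A=\mathcal E_U$ is a $\circ$-cut of $U\circ V$. It remains one in $W$, which has fewer ordered pairs and fewer boxes. Now restrict to $A$ and to $\overline A$. For (ii), every box of $W$ other than $\mathcal E_W$ is a box of $U$.
\end{proof}

\subsection{Sets of pomsets}

\begin{definition}[Terms]
Terms are given by the grammar
\[e,f::=0\mid1\mid a\mid e+f\mid e\sq f\mid e\pl f\mid[e]\mid e^*\mid e^\dagger.\]
We set $\sem0=\emptyset$, $\sem1=\{1\}$, $\sem a=\{a\}$, and $\sem{e+f}=\sem e\cup\sem f$. Products and boxing act pointwise. The sets $\sem{e^*}$ and $\sem{e^\dagger}$ consist of the finite sequential, respectively parallel, products of members of $\sem e$, including the empty product $1$.
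\end{definition}

We write $\circledast$ for the iteration that corresponds to $\circ$, and $|e|$ for the number of nodes in the syntax tree of $e$. A term $e$ is \emph{nullable} if $1\in\sem e$. The \emph{closure} of a set $X$ of pomsets is $X\dn=\{P\mid\exists P'\in X,\ P\sqsubseteq P'\}$. An inequation $e\le f$ is \emph{valid} if $\sem e\subseteq\sem f\dn$, or equivalently $\sem e\dn\subseteq\sem f\dn$.

\begin{definition}[Protected terms]
A term $g$ is \emph{indivisible} if every member of $\sem g$ is empty, has a single event, or is boxed. A term is \emph{protected} if, in each of its subterms $g^\dagger$, the body $g$ is indivisible.
\end{definition}

All terms without replication are protected. So are $(a+b)^\dagger$ and $[a\sq b^\dagger]^\dagger$.

\subsection{Axiomatic presentations}

A \emph{Kleene algebra} is an idempotent semiring, ordered by $x\le y\Leftrightarrow x+y=y$, with an operation $*$ such that
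\[1+xx^*\le x^*,\qquad 1+x^*x\le x^*,\qquad xy\le y\Rightarrow x^*y\le y,\qquad yx\le y\Rightarrow yx^*\le y.\]
The axioms of \emph{bi-Kleene algebra} say that $(+,\sq,*,0,1)$ and $(+,\pl,\dagger,0,1)$ are Kleene algebras and that $\pl$ is commutative. The theory $\BKA$ adds
\[[0]=0,\qquad[1]=1,\qquad[[x]]=[x],\qquad[x+y]=[x]+[y].\]
The theory $\CKA$ further adds the exchange law and the box law:
\[(x\pl y)\sq(z\pl w)\le(x\sq z)\pl(y\sq w),\qquad[x]\le x.\]
Deleting the iterations gives the theories $\mathrm{SR}_\Box$ and $\mathrm{CSR}_\Box$ of~\cite{bp}. An inequation is derivable if and only if it holds in all models of the theory. Exchange implies $x\sq y\le x\pl y$.

\begin{lemma}[Soundness]\label{lem:sound}
If $\BKA\vdash e=f$, then $\sem e=\sem f$. If $\CKA\vdash e\le f$, then $e\le f$ is valid.
\end{lemma}
\begin{proof}
Pomsets satisfy the associativity, commutativity, and unit laws, as well as $[[P]]=[P]$ and $[1]=1$. The pointwise operations preserve arbitrary unions, so sets of pomsets form a model of $\BKA$. By monotonicity, closure is a homomorphism onto the algebra of closed sets, in which each operation is followed by closure. That algebra is again a model of $\BKA$. It satisfies the two extra laws because pomsets satisfy them with $\sqsubseteq$ for $\le$.
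\end{proof}

Let $f^{\langle N\rangle}$ be obtained from $f$ by recursively replacing each $g^\dagger$ with the parallel product of $N$ copies of $1+g$. Structural induction gives the following.

\begin{fact}\label{fact:easy}
\begin{enumerate}[label=(\roman*)]
\item If $x\in\Sigma\cup\{1\}$ and $x\in\sem f$, then $\BKA\vdash x\le f$.
\item $\BKA\vdash f^{\langle N\rangle}\le f$, and $\sem f$ is the increasing union of the sets $\sem{f^{\langle N\rangle}}$.
\end{enumerate}
\end{fact}

\section{Completeness}\label{sec:complete}

\subsection{Pomsets up to isomorphism}

Here boxes can be reduced to letters, so that the following result applies.

\begin{theorem}[Laurence and Struth~\cite{ls14,ls17}]\label{thm:ls}
Let $e,f$ be terms without boxes. If $\sem e=\sem f$, then $e=f$ holds in every bi-Kleene algebra. Moreover, one can compute a term without boxes that denotes $\sem e\setminus\sem f$.
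\end{theorem}

Call a pomset \emph{open} if it is neither empty nor boxed. Call a term \emph{tidy} if, for each of its subterms $[g]$, all members of $\sem g$ are open.

\begin{lemma}\label{lem:tidy}
From any term one can compute a tidy term that is equal to it in $\BKA$.
\end{lemma}
\begin{proof}
We inductively put each term in the form $\eps+B+R$. Here $\eps\in\{0,1\}$, $B$ is a finite sum of tidy terms of the form $[g]$, and $R$ is a tidy term that denotes only open pomsets. Constants, letters, and sums are immediate. Write $N=B+R$ and $N'=B'+R'$, and let $\eps x$ mean $0$ or $x$ according to the value of $\eps$. The other cases are
\begin{align*}
(\eps+N)\circ(\eps'+N')&=\eps\eps'+(\eps B'+\eps'B)+(\eps R'+\eps'R+N\circ N'),\\
(\eps+N)^\circledast&=1+B+(R+N\circ N\circ N^\circledast),\\
[\eps+N]&=\eps+(B+[R])+0.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:iso}
For all terms $e,f$, we have $\sem e=\sem f\Leftrightarrow\BKA\vdash e=f$. This relation is decidable.
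\end{theorem}
\begin{proof}
The \emph{depth} of a term is the nesting depth of $[-]$ in it. We prove by induction on $d$ that, for tidy $e,f$ of depth at most $d$:
\begin{enumerate}[label=(\alph*)]
\item $\sem e=\sem f$ implies $\BKA\vdash e=f$;
\item one can compute a tidy term of depth at most $d$ that denotes $\sem e\setminus\sem f$.
\end{enumerate}
This suffices, by Lemmas~\ref{lem:sound} and~\ref{lem:tidy}, and because emptiness of $\sem e$ is decided by a direct recursion on $e$. The case $d=0$ is Theorem~\ref{thm:ls}.

Let $e,f$ have depth at most $d+1$, and let $[g_1],\dots,[g_k]$ be their outermost subterms of the form $[g]$. By (b), the non-empty sets among
\[\bigcap_{i\in I}\sem{g_i}\setminus\bigcup_{i\notin I}\sem{g_i}\qquad(\emptyset\ne I\subseteq\{1,\dots,k\})\]
are denoted by tidy terms $h_1,\dots,h_m$ of depth at most $d$. These sets are pairwise disjoint and consist of open pomsets. By (a), each $g_i$ is provably a sum of some of the $h_j$, so $[g_i]$ is provably the sum of the corresponding $[h_j]$. Take fresh letters $x_j$, and let $\sigma$ substitute $[h_j]$ for $x_j$. We obtain terms $e',f'$ without boxes such that $\BKA$ proves $e=\sigma e'$ and $f=\sigma f'$.

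For a pomset $Y$ without boxes, let $\sigma(Y)$ be the set of pomsets obtained by replacing each event labelled $x_j$ with some member of $\sem{[h_j]}$, independently for each event. This set is non-empty. For $t$ without boxes, induction on $t$ gives $\sem{\sigma t}=\bigcup_{Y\in\sem t}\sigma(Y)$.

The sets $\sigma(Y)$ are pairwise disjoint. Indeed, the maximal boxes of a member of $\sigma(Y)$ are exactly the substituted pomsets. We recover $Y$ by contracting each such pomset $X$ to one event, labelled by the unique $x_j$ with $X^-\in\sem{h_j}$.

It follows that $\sem e=\sem f$ implies $\sem{e'}=\sem{f'}$, and (a) follows from Theorem~\ref{thm:ls} by substitution. Likewise, if $t$ has no boxes and denotes $\sem{e'}\setminus\sem{f'}$, then $\sigma t$ is a term as required in (b).
\end{proof}

\subsection{Pomsets up to subsumption}

From now on, derivability refers to $\CKA$. We first show that finitely many terms account for all the ways of cutting the runs of a protected term.

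\subsubsection{Splitting systems}

\begin{definition}[Splitting system]
A \emph{splitting system} for $f$ has a finite set $Q$ of \emph{states}, each labelled by a term. We use the same symbol for a state and its label. There are two distinguished states, the \emph{root} $\rho$ and the \emph{unit} $\iota$, labelled by $f$ and $1$ up to the unit laws of the products. There are two sets $\Pre,\Suf\subseteq Q$, each containing $\rho$ and $\iota$. Finally, there is a set of \emph{rules} of the forms
\[l\sq r\le q,\qquad l\pl r\le q,\qquad[l]\le q\qquad(l,r,q\in Q),\]
where $q$ is called the \emph{head}. We require the following.
\begin{enumerate}[label=(S\arabic*)]
\item Every rule is derivable.
\item If $W\in\sem q$ and $A$ is a $\circ$-cut of $W$, there is a rule $l\circ r\le q$ with $\res WA\in\sem l$ and $\res W{\overline A}\in\sem r$.
\item If $W\in\sem q$ is boxed, there is a rule $[l]\le q$ with $W^-\in\sem l$.
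\item The \emph{trivial rules} $\iota\circ q\le q$, $q\circ\iota\le q$, and $[q]\le q$ are present for every $q$. They are the only rules with head $\iota$.
\item For each rule $l\sq r\le q$, if $q\in\Pre$ then $l\in\Pre$, and if $q\in\Suf$ then $r\in\Suf$.
\end{enumerate}
\end{definition}

The sets $\Pre$ and $\Suf$ record prefixes and suffixes of $f$. They serve to keep the construction singly exponential.

\begin{proposition}\label{prop:split}
Every protected term $f$ has a splitting system with $|Q|\le4^{|f|}$ and $|\Pre|,|\Suf|\le2^{|f|}$. It can be computed in time $2^{O(|f|)}$.
\end{proposition}
\begin{proof}
We use induction on $f$, and mark the systems of subterms with subscripts. The trivial rules are always added. They satisfy (S1) and (S5), and they take care of trivial cuts. In a union of systems, states keep their rules, the units are identified, and all other states are kept apart. We say that $q$ \emph{inherits} a rule of $q'$ if we add a copy of that rule with head $q$. The copy is derivable whenever $q'\le q$ is.

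\medskip\noindent\emph{Case $f\in\Sigma\cup\{0,1\}$.} Take only a root and a unit. There are no boxes and no non-trivial cuts.

\medskip\noindent\emph{Case $f=g+h$.} Add a root $\rho$ to $Q_g\cup Q_h$, and let it inherit all the rules of $\rho_g$ and $\rho_h$. Take $\Pre=\Pre_g\cup\Pre_h\cup\{\rho\}$, and similarly for $\Suf$. All conditions are immediate.

\medskip\noindent\emph{Case $f=[g]$.} Add a root $\rho$ to $Q_g$, and take $\Pre=\Suf=\{\rho,\iota\}$. The root inherits the box rules of $\rho_g$. These are derivable, since $[l]\le g$ implies $[l]=[[l]]\le[g]$. Members of $\sem f$ have only trivial cuts. For (S3), let $W=[X]$ with $1\neq X\in\sem g$. If $X$ is boxed, then $W=X$ and we use (S3) for $\rho_g$. Otherwise $W^-=X$, and we use the inherited rule $[\rho_g]\le\rho$.

\medskip\noindent\emph{Case $f=g^\dagger$.} Add a root $\rho$ to $Q_g$, and take $\Pre=\Suf=\{\rho,\iota\}$. The root inherits the box rules of $\rho_g$. It also has the rules $\rho\sq\rho\le\rho$ and $\rho\pl\rho\le\rho$, which are derivable because $g^\dagger\sq g^\dagger\le g^\dagger\pl g^\dagger\le g^\dagger$.

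A member of $\sem f$ has the form $X_1\pl\cdots\pl X_k$ with $1\ne X_i\in\sem g$. Since $g$ is indivisible, every nested set is a union of some of the $\mathcal E_{X_i}$. So both sides of any cut lie in $\sem f$, which proves (S2). The product is boxed only if $k=1$, which proves (S3). This is the only place where protection is used.

\medskip\noindent\emph{Case $f=g\pl h$.} Let $Q=Q_g\times Q_h$, with $(q,q')$ labelled $q\pl q'$. The root, the unit, $\Pre$, and $\Suf$ are taken componentwise. For all rules $l\circ r\le q$ and $l'\circ r'\le q'$, add the rule
\[(l,l')\circ(r,r')\le(q,q').\]
It is derivable by exchange if $\circ$ is sequential, and by associativity and commutativity otherwise. A $\circ$-cut of $X\pl Y$ restricts to $\circ$-cuts of $X$ and of $Y$, so (S2) holds.

If $[l]\le q$ is a rule and $q'$ is nullable, add $[(l,\iota_h)]\le(q,q')$, and symmetrically. These rules are derivable by Fact~\ref{fact:easy}(i). They give (S3), because $X\pl Y$ is boxed only if one factor is empty and the other is boxed. Conditions (S4) and (S5) hold componentwise.

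\medskip\noindent\emph{Case $f=g\sq h$.} Add to $Q_g\cup Q_h$ a state $\pr sp$, labelled $s\sq p$, for all $s\in\Suf_g$ and $p\in\Pre_h$. The root is $\pr{\rho_g}{\rho_h}$, and
\[\Pre=\Pre_g\cup\{\pr{\rho_g}p\mid p\in\Pre_h\},\qquad\Suf=\Suf_h\cup\{\pr s{\rho_h}\mid s\in\Suf_g\}.\]
The new sequential rules are
\begin{align*}
l\sq\pr rp&\le\pr sp&&\text{for each rule }l\sq r\le s,\\
\pr sl\sq r&\le\pr sp&&\text{for each rule }l\sq r\le p.
\end{align*}
They are derivable. Condition (S5) for $g$ and $h$ shows that the states in them exist, and that they satisfy (S5). A $\sq$-cut of $X\sq Y$ either lies inside $X$ or contains $X$. The two kinds of rule cover these two cases.

The state $\pr sp$ inherits the parallel and box rules of $s$ if $p$ is nullable, and those of $p$ if $s$ is nullable. This is enough, because a sequential product of two non-empty pomsets is not boxed and has only trivial $\pl$-cuts.

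\medskip\noindent\emph{Case $f=g^*$.} Add to $Q_g$ a state $\pr sp$, labelled $s\sq g^*\sq p$, for all $s\in\Suf_g$ and $p\in\Pre_g$. The root is $\pr\iota\iota$, and
\[\Pre=\{\iota\}\cup\{\pr\iota p\mid p\in\Pre_g\},\qquad\Suf=\{\iota\}\cup\{\pr s\iota\mid s\in\Suf_g\}.\]
The new sequential rules are
\begin{align*}
l\sq\pr rp&\le\pr sp&&\text{for each rule }l\sq r\le s,\\
\pr sl\sq\pr rp&\le\pr sp&&\text{for each rule }l\sq r\le\rho_g,\\
\pr sl\sq r&\le\pr sp&&\text{for each rule }l\sq r\le p.
\end{align*}
The states in them exist by (S5) for $g$. The rules are derivable, using $g^*\sq g\sq g^*\le g^*$ for the second kind. They satisfy (S5), because (S4) forces $l=\iota$ in the first kind when $s=\iota$, and $r=\iota$ in the third kind when $p=\iota$.

A member of $\sem{\pr sp}$ has the form $X\sq Y_1\sq\cdots\sq Y_k\sq Z$, with $X\in\sem s$, $Y_i\in\sem g$, and $Z\in\sem p$. Given a non-empty $\sq$-cut $A$, take the last factor that meets $A$. All earlier factors lie in $A$, and $A$ restricts to a $\sq$-cut of this factor. We use a rule of the first, second, or third kind according as the factor is $X$, some $Y_i$, or $Z$.

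Finally, $\pr sp$ inherits the parallel and box rules of $s$ if $p$ is nullable, those of $p$ if $s$ is nullable, and those of $\rho_g$ if both are. As in the previous case, this is enough.

\medskip
The size bounds follow from the displayed sets. For example, $|Q_{g^*}|\le4^{|g|}+2^{|g|}\cdot2^{|g|}$, and $|Q_{g;h}|\le4^{|g|}+4^{|h|}+2^{|g|+|h|}$. There are at most $3|Q|^3$ rules, and the labels have size $2^{O(|f|)}$, which gives the time bound.
\end{proof}

\subsubsection{Types}

Fix a splitting system. A \emph{type} is a subset of $Q$. The type of a pomset $P$ is
\[\tau(P)=\{q\in Q\mid P\in\sem q\dn\}.\]
For types $t$ and $u$, we define
\begin{align*}
t\circ u&=\{q\mid\text{there is a rule }l\circ r\le q\text{ with }l\in t\text{ and }r\in u\},\\
[t]&=\{q\mid\text{there is a rule }[l]\le q\text{ with }l\in t\}.
\end{align*}

\begin{lemma}\label{lem:hom}
$\tau(U\circ V)=\tau(U)\circ\tau(V)$ and $\tau([U])=[\tau(U)]$.
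\end{lemma}
\begin{proof}
The inclusions from right to left follow from (S1), soundness, and monotonicity. Conversely, if $U\circ V\sqsubseteq W\in\sem q$, apply Lemma~\ref{lem:cuts}(i) and (S2). If $[U]\sqsubseteq W\in\sem q$, apply Lemma~\ref{lem:cuts}(ii), followed by (S3) when $W$ is boxed and by the rule $[q]\le q$ otherwise.
\end{proof}

Both iterations will be handled by the same consequence of Kozen's theorem~\cite{kozen}, which says that every inclusion between regular expressions that holds for word languages holds in all Kleene algebras.

\begin{lemma}\label{lem:kozen}
Let $K$ be a Kleene algebra, $T$ a finite alphabet, and $\sigma:T\to K$ a map. Consider a finite automaton over $T$, with an element $z_q\in K$ for each state $q$. Suppose that $\sigma(t)z_r\le z_q$ for each transition $q\xrightarrow{t}r$, and that $1\le z_q$ for each final state $q$. If all words of a regular expression $E$ are accepted from $q$, then $\sigma(E)\le z_q$.
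\end{lemma}
\begin{proof}
Let $N$ be the transition matrix, and $F$ the $0$--$1$ column vector of final states. The expression $(N^*F)_q$ denotes the language accepted from $q$. So Kozen's theorem gives $\sigma(E)\le(\sigma(N)^*F)_q$. The hypotheses say that $\sigma(N)z\le z$ and $F\le z$. The induction rule for matrices~\cite{kozen} yields $\sigma(N)^*F\le z$.
\end{proof}

Write $x\lhd t$ if $x\le q$ is derivable for every $q\in t$. Let $T(e)=\{\tau(P)\mid P\in\sem e\}$.

\begin{proposition}\label{prop:decomp}
For every term $e$ there are terms $e_t\lhd t$, for $t\in T(e)$, such that
\[\CKA\vdash e\le\sum_{t\in T(e)}e_t.\]
\end{proposition}
\begin{proof}
We use induction on $e$. For $e=0$, the sum is empty. If $e$ is $1$ or a letter, the pomset it denotes is $\sqsubseteq$-maximal, so $e\lhd\tau(e)$ by Fact~\ref{fact:easy}(i).

The terms $x$ with $x\lhd t$ are closed under finite sums. By (S1), if $x\lhd t$ and $y\lhd u$, then $x\circ y\lhd t\circ u$ and $[x]\lhd[t]$. Together with distributivity and Lemma~\ref{lem:hom}, this settles sums, products, and boxes.

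Let $e=g^\circledast$, and regard $T=T(g)$ as an alphabet. Assign a type $\eta(w)$ to each word $w$ over $T$: the empty word has type $\tau(1)$, and $\eta(tw)=t\circ\eta(w)$. By Lemma~\ref{lem:hom}, the image of $\eta$ is $T(e)$.

Define an automaton with states $Q$ and final states $\tau(1)$. It has a transition $q\xrightarrow tr$ whenever there is a rule $l\circ r\le q$ with $l\in t$. By induction on $w$, the word $w$ is accepted from $q$ if and only if $q\in\eta(w)$. So each set $\eta^{-1}(v)$ is a Boolean combination of regular languages. Choose a regular expression $E_v$ for it.

Let $K$ be the Kleene algebra of terms modulo derivable equality, with product $\circ$ and star $\circledast$. Put $\sigma(t)=g_t$ and $e_v=\sigma(E_v)$. The languages of the $E_v$ cover all words over $T$, so Kozen's theorem gives
\[g^\circledast\le\Big(\sum_{t\in T}g_t\Big)^{\circledast}\le\sum_{v\in T(e)}e_v.\]
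To see that $e_v\lhd v$, apply Lemma~\ref{lem:kozen} with $z_q$ the label of $q$. A transition $q\xrightarrow tr$ gives $g_t\circ r\le l\circ r\le q$. A final state satisfies $1\le q$, since $1\lhd\tau(1)$. Every word of $E_v$ is accepted from every $q\in v$. Hence $e_v\le q$ for all $q\in v$.
\end{proof}

\begin{theorem}\label{thm:main}
For every term $e$ and every protected term $f$,
\[\sem e\dn\subseteq\sem f\dn\quad\Leftrightarrow\quad\CKA\vdash e\le f.\]
In particular, if both terms are protected, then $\sem e\dn=\sem f\dn\Leftrightarrow\CKA\vdash e=f$.
\end{theorem}
\begin{proof}
Soundness is Lemma~\ref{lem:sound}. Conversely, take a splitting system for $f$, by Proposition~\ref{prop:split}. Validity of $e\le f$ means that the root belongs to every $t\in T(e)$. Proposition~\ref{prop:decomp} then gives $e\le\sum_te_t\le f$.
\end{proof}

\subsubsection{Complexity}

\begin{theorem}\label{thm:complexity}
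Validity of $e\le f$, for arbitrary $e$ and protected $f$, is decidable in space $|e|^{O(1)}\cdot2^{O(|f|)}$, and is \textsc{ExpSpace}-complete. For fixed protected $f$, it is decidable in polynomial time.
\end{theorem}
\begin{proof}
We compute the splitting system and check that every $t\in T(e)$ contains the root. Membership in $T(e)$ is decided by recursion on $e$. The types of $1$ and of letters are read off the labels. For sums, products, and boxes, we enumerate types and use Lemma~\ref{lem:hom}.

The set $T(g^\circledast)$ consists of the types reachable from $\tau(1)$ by steps $u\mapsto t\circ u$ with $t\in T(g)$. This is reachability in a graph with $2^{|Q|}$ vertices. Savitch's algorithm decides it in space $O(|Q|^2)$, with recursive calls on $g$ to test edges. The recursion has depth at most $|e|$, which gives the space bound. For fixed $f$, the sets $T(g)$ have bounded size and can be computed bottom-up.

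The problem is already \textsc{ExpSpace}-hard for terms without boxes or replication~\cite{bps}, by the lower bound of Mayer and Stockmeyer~\cite{ms} for regular expressions with interleaving.
\end{proof}

\section{Unprotected Replication}\label{sec:limits}

One would like Theorem~\ref{thm:main} to hold for all $f$. We show that it fails for each of the two smallest bodies that are not indivisible, $a\sq b$ and $a\pl b$.

\subsection{A valid inequation with no proof}

Write $P^{(n)}$ for the parallel product of $n$ copies of $P$. Inequation~\eqref{eq:counter} is valid, since
\[a^{(n)}\sq b^{(m)}\sqsubseteq(a\sq b)^{(k)}\pl a^{(n-k)}\pl b^{(m-k)}\qquad\text{for }k=\min(n,m).\]
A valid inequation holds in all continuous models (see~\cite{mpw} for a general account), so we need a model that is not continuous. We obtain one by adding a single bit to each closed set. The bit records that unboundedly many $a$-events have been placed, in one step, before unboundedly many $b$-events.

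In this subsection, pomsets have labels in $\{a,b\}$ and no boxes, and closure is taken among such pomsets. Their closed sets, with $[X]=X$, form a model $\mathcal D$ of $\CKA$, as in Lemma~\ref{lem:sound}.

Call $P$ \emph{layered} if, whenever $x<_Py$, the event $x$ is labelled $a$ and $y$ is labelled $b$. For layered $P$, let
\[\delta(P)=\mathrm{width}(P)-\max(|P|_a,|P|_b).\]
Here the width is the largest size of an antichain, and $|P|_a$ counts the events labelled $a$. Events with the same label form an antichain, so $\delta(P)\ge0$. The following are immediate.
\begin{enumerate}[label=(D\arabic*)]
\item If $P\sqsubseteq P'$ and $P$ is layered, then $P'$ is layered and $\delta(P')\ge\delta(P)$.
\item $P\pl P'$ is layered if and only if both factors are, and then $\delta(P\pl P')\ge\delta(P)+\delta(P')$.
\item For non-empty $P$ and $P'$, the product $P\sq P'$ is layered if and only if it has the form $a^{(n)}\sq b^{(m)}$ with $P=a^{(n)}$, and then $\delta(P\sq P')=0$.
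\end{enumerate}
We use five predicates on a set $X$ of pomsets:
\begin{center}
\begin{tabular}{ll}
$\eps(X)$ & $X$ contains $1$;\\
$\nu(X)$ & $X$ contains a layered pomset;\\
$\alpha(X)$ & $X$ contains $a^{(n)}$ for infinitely many $n$;\\
$\beta(X)$ & $X$ contains $b^{(m)}$ for infinitely many $m$;\\
$\omega(X)$ & $\delta$ is unbounded on the layered members of $X$.
\end{tabular}
\end{center}
Each is unchanged by closure, and each holds of a binary union exactly when it holds of one of the two parts. We write conjunction as juxtaposition. Clearly $\eps(X\circ Y)=\eps(X)\eps(Y)$. By (D2) and (D3), we also have, for $\pi\in\{\alpha,\beta,\omega\}$,
\begin{align}
\pi(X\sq Y)&=\pi(X)\eps(Y)\vee\eps(X)\pi(Y),&\pi(X^*)&=\pi(X),\label{eq:p1}\\
\nu(X\pl Y)&=\nu(X)\nu(Y),&\omega(X)\nu(Y)&\Rightarrow\omega(X\pl Y).\label{eq:p2}
\end{align}

\begin{definition}[The algebra $\mathcal K$]
An element $x$ of $\mathcal K$ is a pair of a set $X\in\mathcal D$ and a truth value $\phi(x)$, such that $\omega(X)\Rightarrow\phi(x)$ and $\phi(x)\Rightarrow\nu(X)$. Predicates apply to $x$ through $X$, and first components of operations are computed in $\mathcal D$. We let $[x]=x$, let $\phi(0)$ and $\phi(1)$ be false, and set
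\begin{align*}
\phi(x+y)&=\phi(x)\vee\phi(y),\\
\phi(x\sq y)&=\phi(x)\eps(y)\vee\eps(x)\phi(y)\vee\alpha(x)\beta(y),&\phi(x^*)&=\phi(x)\vee\alpha(x)\beta(x),\\
\phi(x\pl y)&=\phi(x)\nu(y)\vee\nu(x)\phi(y)\vee\omega(x\pl y),&\phi(x^\dagger)&=\phi(x)\vee\omega(x^\dagger).
\end{align*}
\end{definition}

The operations preserve the two constraints, by \eqref{eq:p1}, \eqref{eq:p2}, and (D3). The order on $\mathcal K$ is inclusion of the sets together with implication of the bits.

\begin{lemma}\label{lem:model}
$\mathcal K$ is a model of $\CKA$.
\end{lemma}
\begin{proof}
Only the bits need checking. The laws for $+$, $0$, and boxes, distributivity, and the commutativity of $\pl$ follow directly from the definitions. In particular, the products are monotone. The unit laws are also direct, using $\omega(x)\Rightarrow\phi(x)$ for $\pl$.

\medskip\noindent\emph{Associativity.} By~\eqref{eq:p1}, both bracketings of $x\sq y\sq z$ have the bit
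\begin{align*}
&\phi(x)\eps(y)\eps(z)\vee\eps(x)\phi(y)\eps(z)\vee\eps(x)\eps(y)\phi(z)\\
&\qquad{}\vee\alpha(x)\beta(y)\eps(z)\vee\alpha(x)\eps(y)\beta(z)\vee\eps(x)\alpha(y)\beta(z).
\end{align*}
By~\eqref{eq:p2}, both bracketings of $x\pl y\pl z$ have the bit
\[\phi(x)\nu(y)\nu(z)\vee\nu(x)\phi(y)\nu(z)\vee\nu(x)\nu(y)\phi(z)\vee\omega(x\pl y\pl z).\]

\noindent\emph{Kleene star.} The bit of $x\sq x^*$ is $\phi(x)\vee\eps(x)\phi(x^*)\vee\alpha(x)\beta(x)$, which implies $\phi(x^*)$. Now assume $x\sq y\le y$. We have
\[\phi(x^*\sq y)=\phi(x^*)\eps(y)\vee\phi(y)\vee\alpha(x)\beta(y).\]
The last disjunct implies $\phi(x\sq y)$, and hence $\phi(y)$. If the first disjunct holds, then $1\le y$, so $x\le y$ and $x\sq x\le y$. Since $\phi(x^*)$ implies $\phi(x)\vee\phi(x\sq x)$, we again get $\phi(y)$. The two right-handed laws are symmetric.

\medskip\noindent\emph{Replication.} The bit of $x\pl x^\dagger$ is $\phi(x)\vee\nu(x)\phi(x^\dagger)\vee\omega(x\pl x^\dagger)$, which implies $\phi(x^\dagger)$. Now assume $x\pl y\le y$. By~\eqref{eq:p2},
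\[\phi(x^\dagger\pl y)=\phi(x)\nu(y)\vee\phi(y)\vee\omega(x^\dagger\pl y).\]
The first disjunct implies $\phi(x\pl y)$, and hence $\phi(y)$. The last implies $\omega(y)$, by the induction rule in $\mathcal D$, and hence $\phi(y)$.

\medskip\noindent\emph{Exchange.} Assume that the bit of $(x\pl y)\sq(z\pl w)$ is true, and let $v=(x\sq z)\pl(y\sq w)$. If $\phi(x\pl y)\eps(z\pl w)$ holds, then $1\le z$ and $1\le w$. So $x\pl y\le v$, and $\phi(v)$ holds. The case $\eps(x\pl y)\phi(z\pl w)$ is symmetric.

It remains to consider $\alpha(x\pl y)\beta(z\pl w)$. Swapping $x$ with $y$ and $z$ with $w$ if necessary, we may assume that $\alpha(x)$ holds and that $y$ contains some $a^{(i)}$, with $i\geq0$. There are two cases.
\begin{itemize}
\item $\beta(z)$ holds and $w$ contains some $b^{(j)}$. Then $\phi(x\sq z)$ and $\nu(y\sq w)$ hold, and so does $\phi(v)$.
\item $\beta(w)$ holds and $z$ contains some $b^{(j)}$. Then $v$ contains the layered pomsets
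\[(a^{(n)}\sq b^{(j)})\pl(a^{(i)}\sq b^{(m)})\]
with $n$ and $m$ both arbitrarily large. Such a pomset has width at least $n+m$, so $\delta\ge\min(n,m)-\max(i,j)$. Hence $\omega(v)$ holds, and so does $\phi(v)$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:counter}
The inequation $a^\dagger\sq b^\dagger\le(a\sq b)^\dagger\pl(a^\dagger+b^\dagger)$ is valid, but is not derivable in $\CKA$. In particular, it does not follow from bi-Kleene algebra and the exchange law.
\end{theorem}
\begin{proof}
Interpret $a$ and $b$ in $\mathcal K$ as $\{a\}$ and $\{b\}$, with false bits. The left-hand side has a true bit, because $\alpha(a^\dagger)\beta(b^\dagger)$ holds.

Every pomset denoted by a subterm of the right-hand side has the form $(a\sq b)^{(k)}\pl a^{(n)}$ or $(a\sq b)^{(k)}\pl b^{(n)}$, and so has $\delta=0$. Hence $\omega$ fails for each of these subterms. The only sequential product among them is $a\sq b$, whose bit is false. So every subterm of the right-hand side has a false bit.
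\end{proof}

\subsection{Undecidability}

We use deterministic two-counter machines, started with both counters at zero. There is an accepting and a rejecting state, both of which halt. Every other state either increments a counter $c_i$ ($i\in\{1,2\}$), or branches on whether $c_i$ is zero and decrements it if not.

By Minsky's simulation~\cite{minsky}, the set $\mathit{Acc}$ of accepting machines is $\Sigma^0_1$-complete, and it is effectively inseparable from the set $\mathit{Rej}$ of rejecting machines. Consequently, every recursively enumerable set that contains $\mathit{Rej}$ and is disjoint from $\mathit{Acc}$ is $\Sigma^0_1$-complete; see~\cite{kuz,azg}.

We identify words with totally ordered pomsets without boxes. Take nine letters: $a$, $b$, $\#$, and \emph{writes} $\wrt_i$ and \emph{reads} $\rd_i$ for $i\in\{0,1,2\}$. Let $\Gamma$ be their sum, and let $\Gamma_i$ be the sum of those other than $a$, $b$, and $\wrt_i$. Define
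\[f_0=\Gamma^*\sq\#\sq\Big((a\pl b)^\dagger\pl\sum_{i=0}^2\wrt_i\sq\big((a\sq a^*+b\sq b^*)\pl\Gamma_i^*\big)\sq\rd_i\Big)\sq\#\sq\Gamma^*.\]
A word lies in $\sem{f_0}\dn$ exactly when it is a linearization of a member of $\sem{f_0}$. So, on words, $\pl$ acts as shuffle.

Let $W_i=\#\wrt_i\#$ and $R_i=\#\rd_i\#$. Label the edges of the control graph of a machine $M$ with the following regular expressions, in which $\sq$ is omitted:
\begin{center}
\begin{tabular}{ll}
increment of $c_i$: & $a^*\,R_i\,a\,W_i\,b^*\,R_0$;\\
zero branch for $c_i$: & $R_i$;\\
non-zero branch for $c_i$: & $a\,a^*\,R_i\,b\,W_i\,b^*\,R_0$.
\end{tabular}
\end{center}
Let $e_M$ be a regular expression for the words that consist of $W_0W_1W_2$ followed by a word labelling a path from the initial state to the accepting state. It is computable from $M$.

The \emph{height} of a position in a word is the number of $a$'s before it minus the number of $b$'s before it. An occurrence of $\rd_i$ is \emph{wrong} if its height differs from that of the last preceding $\wrt_i$.

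\begin{lemma}\label{lem:wrong}
A word of $e_M$ lies in $\sem{f_0}\dn$ if and only if it contains a wrong read. If the prefix before some wrong read has at most $N$ letters $a$, or at most $N$ letters $b$, then the word lies in $\sem{f_0^{\langle N\rangle}}\dn$.
\end{lemma}
\begin{proof}
A wrong read gives a factor $\#\wrt_i\,u\,\rd_i\#$, where $u$ contains no $\wrt_i$ and $|u|_a\ne|u|_b$. The word $u$ is a shuffle of $\min(|u|_a,|u|_b)$ copies of $a\pl b$, a non-empty power of $a$ or of $b$, and a word of $\Gamma_i^*$. This proves the `if' direction and the last claim.

Conversely, a word in $\sem{f_0}\dn$ has a factor $\#v\#$, where $v$ is a shuffle of two words. One is over $\{a,b\}$ and has equally many of each letter. The other is $\wrt_i\,u'\,\rd_i$, where $u'$ contains no $\wrt_i$ and $|u'|_a\ne|u'|_b$. In words of $e_M$, every read and write has $\#$ on both sides. So no letter of the first word can precede this $\wrt_i$ or follow this $\rd_i$. Hence $v=\wrt_i\,u\,\rd_i$, where $u$ contains no $\wrt_i$ and $|u|_a\ne|u|_b$, and this read is wrong.
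\end{proof}

\begin{lemma}\label{lem:machine}
The inequation $e_M\le f_0$ is valid if and only if $M\notin\mathit{Acc}$. It is derivable if $M\in\mathit{Rej}$.
\end{lemma}
\begin{proof}
Say that a prefix \emph{represents} $(c_1,c_2)$ if it ends at height $0$ and its last $\wrt_0$, $\wrt_1$, and $\wrt_2$ have heights $0$, $c_1$, and $c_2$. The prefix $W_0W_1W_2$ represents $(0,0)$. After a prefix that represents $(c_1,c_2)$, a non-halting state offers exactly one edge, and one word on that edge, without a wrong read:
\begin{itemize}
\item for an increment, $a^{c_i}R_i\,a\,W_i\,b^{c_i+1}R_0$;
\item for a test with $c_i=0$, the word $R_i$ on the zero branch;
\item for a test with $c_i>0$, the word $a^{c_i}R_i\,b\,W_i\,b^{c_i-1}R_0$ on the non-zero branch.
\end{itemize}
In each case, the extended prefix represents the updated counters. Any other choice leads to a wrong read at the first read where it differs. Call the finite or infinite word obtained by making the correct choices the \emph{code} of the run of $M$. Then $e_M$ contains a word without wrong reads if and only if $M$ accepts. Lemma~\ref{lem:wrong} gives the first claim.

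Suppose that $M$ rejects, and let $N$ be the length of the code of its run. Take a word of $e_M$ and its first wrong read. The prefix up to the previous read, or the prefix $W_0W_1W_2$ if there is no previous read, is a prefix of the code. The part from there to the wrong read contains at most one $a$, or contains no $b$. So Lemma~\ref{lem:wrong} shows that $e_M\le f_0^{\langle N+1\rangle}$ is valid. Its right-hand side has no replication, so it is derivable by Theorem~\ref{thm:main}. We conclude by Fact~\ref{fact:easy}(ii).
\end{proof}

\begin{theorem}\label{thm:undec}
The set of regular expressions $e$ for which $e\le f_0$ is valid is $\Pi^0_1$-complete. The set of those for which it is derivable in $\CKA$ is $\Sigma^0_1$-complete. No sound, recursively enumerable proof system derives all the valid inequations $e\le f_0$.
\end{theorem}
\begin{proof}
The members of $\sem f$ with a given number of events form a finite computable set. So membership in $\sem f\dn$ is decidable, and validity is in $\Pi^0_1$. It is $\Pi^0_1$-hard by Lemma~\ref{lem:machine}, and therefore not recursively enumerable.

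Derivability is in $\Sigma^0_1$. By Lemmas~\ref{lem:sound} and~\ref{lem:machine}, the set of machines $M$ with $\CKA\vdash e_M\le f_0$ contains $\mathit{Rej}$ and is disjoint from $\mathit{Acc}$. So it is $\Sigma^0_1$-complete.
\end{proof}

\subsection{The boundary of completeness}

\begin{corollary}\label{cor:boundary}
\begin{enumerate}[label=(\roman*)]
\item Fix which of $*$ and $\dagger$ may occur on the left of an inequation, and which may occur on the right. Then $\CKA$ is complete for these inequations if and only if $\dagger$ is forbidden on the right, or both iterations are forbidden on the left.
\item Let $s$ be built from distinct letters using $\sq$, $\pl$, and $[-]$. Consider the inequations in which each body replicated on the right is either indivisible or equal to $s$. Then $\CKA$ is complete for them if and only if $s$ is a letter or has the form $[s']$.
\end{enumerate}
\end{corollary}
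\begin{proof}
(i) If $\dagger$ is forbidden on the right, Theorem~\ref{thm:main} applies. If $e$ has no iteration, then $\sem e$ is finite. By Fact~\ref{fact:easy}(ii), validity of $e\le f$ then implies validity of $e\le f^{\langle N\rangle}$ for some $N$, and Theorem~\ref{thm:main} applies again.

Now allow $\dagger$ on the right. If it is also allowed on the left, use Theorem~\ref{thm:counter}. If $*$ is allowed on the left, let $f_1$ be $f_0$ with every $*$ replaced by $\dagger$. These stars apply only to sums of letters, so $\sem{f_1}\dn$ and $\sem{f_0}\dn$ contain the same words. Thus the valid inequations $e_M\le f_1$ are not recursively enumerable, and some are not derivable.

(ii) A letter or a term $[s']$ is indivisible, so Theorem~\ref{thm:main} applies. Otherwise $s=s_1\circ s_2$. Theorem~\ref{thm:counter} or~\ref{thm:undec} provides a valid, underivable inequation $e\le f$ without boxes, in which the only divisible body is $a\circ b$. We may assume that its letters other than $a$ and $b$ do not occur in $s$.

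Substitute $[s_1]$ for $a$ and $[s_2]$ for $b$. This preserves validity, because replacing events by pomsets preserves $\sqsubseteq$. Then replace $([s_1]\circ[s_2])^\dagger$ on the right by $s^\dagger$. This also preserves validity, because $[s_i]\le s_i$. The result belongs to the class under consideration.

Suppose that it were derivable. Erasing boxes preserves derivability, since any model remains a model when boxing is redefined as the identity. So erase the boxes, and substitute $a$ for one letter of $s_1$, $b$ for one letter of $s_2$, and $1$ for the other letters of $s$. This yields a derivation of $e\le f$, a contradiction.
\end{proof}

For instance, the update $u$ of Example~\ref{ex:run} cannot be replicated in specifications without losing completeness, whereas $[u]$ can.

\section{Future work}\label{sec:future}

Corollary~\ref{cor:boundary} does not classify bodies with sums or repeated letters, and for those, indivisibility is not necessary. For example, $(a\pl a)^\dagger$ has a splitting system with states $1$, $(a\pl a)^\dagger$, and $a\pl(a\pl a)^\dagger$, so the proof of Theorem~\ref{thm:main} applies to it. We have not settled the body $a+a\sq b$, where a thread that has started need not finish.

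Theorem~\ref{thm:undec} uses the Kleene star on the left, whereas Theorem~\ref{thm:counter} does not use it at all. This leaves open whether terms with replication but no Kleene star have a decidable theory, and whether some finite extension of the axioms is complete for them.

\begin{thebibliography}{99}
\bibitem{azg} A.~Azevedo de Amorim, C.~Zhang, and M.~Gaboardi. Kleene algebra with commutativity conditions is undecidable. In \emph{CSL}, LIPIcs 326, 2025. arXiv:2411.15979.
\bibitem{bps} P.~Brunet, D.~Pous, and G.~Struth. On decidability of concurrent Kleene algebra. In \emph{CONCUR}, LIPIcs 85, 28:1--28:15, 2017.
\bibitem{bp} P.~Brunet and D.~Pym. Pomsets with boxes: protection, separation, and locality in concurrent Kleene algebra. In \emph{FSCD}, LIPIcs 167, 2020. arXiv:1910.14384.
\bibitem{gischer} J.~L.~Gischer. The equational theory of pomsets. \emph{Theoretical Computer Science}, 61:199--224, 1988.
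\bibitem{hirshfeld} Y.~Hirshfeld. Undecidability of language equivalence for generalized regular expressions. \emph{Fundamenta Informaticae}, 26(1):95--102, 1996.
\bibitem{hmsw} C.~A.~R.~Hoare, B.~M\"oller, G.~Struth, and I.~Wehrman. Concurrent Kleene algebra. In \emph{CONCUR}, 2009.
\bibitem{iwama} K.~Iwama. The universe problem for unrestricted flow languages. \emph{Acta Informatica}, 19:85--96, 1983.
\bibitem{kappe} T.~Kapp\'e. An elementary proof of the FMP for Kleene algebra. arXiv:2212.10931.
\bibitem{kbsz} T.~Kapp\'e, P.~Brunet, A.~Silva, and F.~Zanasi. Concurrent Kleene algebra: free model and completeness. In \emph{ESOP}, pages 856--882, 2018.
\bibitem{kozen} D.~Kozen. A completeness theorem for Kleene algebras and the algebra of regular events. \emph{Information and Computation}, 110(2):366--390, 1994.
\bibitem{kuz} S.~L.~Kuznetsov. On the complexity of reasoning in Kleene algebra with commutativity conditions. In \emph{ICTAC}, 2023.
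\bibitem{ls14} M.~R.~Laurence and G.~Struth. Completeness theorems for bi-Kleene algebras and series-parallel rational pomset languages. In \emph{RAMiCS}, 2014.
\bibitem{ls17} M.~R.~Laurence and G.~Struth. Completeness theorems for pomset languages and concurrent Kleene algebras. arXiv:1705.05896, 2017.
\bibitem{ms} A.~J.~Mayer and L.~J.~Stockmeyer. The complexity of word problems --- this time with interleaving. \emph{Information and Computation}, 115(2):293--311, 1994.
\bibitem{minsky} M.~L.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{mpw} L.~Mulder, D.~Pous, and J.~Wagemaker. Continuous algebras with hypotheses. In \emph{CONCUR}, LIPIcs 391, 2026. arXiv:2605.18450.
\bibitem{szep} A.~Szepietowski. There is no complete axiom system for shuffle expressions. \emph{RAIRO Theoretical Informatics and Applications}, 33(3):271--277, 1999.
\end{thebibliography}

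\end{document}
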